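\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{2}}
\newcommand{\Kn}{\mathcal K^3}
\newcommand{\Ko}{\mathcal K_o^3}
\newcommand{\Ke}{\mathcal K_e^3}
\newcommand{\comb}[2]{{#1}^{1-\theta}{#2}^{\theta}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\bfseries The logarithmic Brunn--Minkowski inequality and the logarithmic Minkowski problem for the Cheeger constant in dimension three}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt
\begin{center}
\begin{minipage}{13cm}
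{\bfseries Abstract} We prove that the Cheeger constant of convex bodies in $\R^3$ satisfies the logarithmic Brunn--Minkowski inequality. The inequality holds for all origin-symmetric bodies, and for arbitrary bodies after a canonical translation. Equality occurs exactly when the two Cheeger sets are dilates. We also characterize the even measures for which the associated logarithmic Minkowski problem has an origin-symmetric solution, and we determine all such solutions.
\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}

We work in $\R^3$, with unit ball $B$ and unit sphere $\Sph$. By a \emph{convex body} we mean a compact convex set that has interior points. The convex bodies form the class $\Kn$. Those with the origin as an interior point form $\Ko$, and those symmetric about the origin form $\Ke$. We write $|K|$ for volume and $h_K$ for the support function.

For $K,L\in\Ko$ and $0<\theta<1$, the \emph{logarithmic combination} is
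\[
 \comb KL=\{x\in\R^3:x\cdot u\leqslant h_K(u)^{1-\theta}h_L(u)^\theta\text{ for all }u\in\Sph\}.
\]
This body lies inside $(1-\theta)K+\theta L$. B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ12} conjectured that origin-symmetric bodies of any dimension nevertheless satisfy $|\comb KL|\geqslant|K|^{1-\theta}|L|^\theta$, and they proved this in the plane. They also solved the existence part of the corresponding even Minkowski problem \cite{BLYZ13}. The conjecture was recently proved in the preprint \cite{OpenAI}. Liu, Sun, and Xiong \cite{LSX} then showed that symmetry can be relaxed to the condition that both centroids lie at the origin.

The first Dirichlet eigenvalue $\lambda_p$ of the $p$-Laplacian satisfies a classical Brunn--Minkowski inequality. This is due to Brascamp and Lieb \cite{BL} for $p=2$, and to Colesanti, Cuoghi, and Salani \cite{CCS} for $1<p<\infty$. It is natural to ask whether the logarithmic strengthening holds too. For $p=2$, Liu, Lu, and Sun \cite{LLS} proved that it does for origin-symmetric bodies. They also treated torsional rigidity, answering questions of Crasta and Fragal\`a \cite{CF}. Their proof writes the heat kernel as a limit of log-concave integrals, and so it depends on the linearity of the Laplacian. To our knowledge, no logarithmic inequality has been obtained for finite $p\ne2$.

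This paper treats the endpoint $p=1$. As $p\to1$, the eigenvalue $\lambda_p(K)$ tends to the \emph{Cheeger constant}
\[
 \Ch(K)=\inf\Bigl\{\frac{P(E)}{|E|}:E\subseteq K,\ |E|>0\Bigr\},
\]
where $P$ denotes perimeter \cite{KF}. Alter and Caselles \cite{AC} proved that the infimum is attained by exactly one set. This is the \emph{Cheeger set} $C_K$, and it is convex. For planar bodies, Kawohl and Lachand-Robert \cite{KLR} described $\Ch(K)$ and $C_K$ in terms of inner parallel sets. Faifman and Polterovich \cite{FP} used this description to prove that the planar Cheeger constant is log-convex under positive definite linear deformations. The planar description does not extend to space.

Put
\[
 r_K=\frac1{\Ch(K)},\qquad A_K=\{x\in\R^3:x+r_KB\subseteq C_K\}.
\]
We shall see that $A_K$ is a convex body and that $C_K=A_K+r_KB$. We call $A_K$ the \emph{core} of $K$, and we call $K$ \emph{Cheeger-centered} if the centroid of its core is the origin. Every origin-symmetric body is Cheeger-centered. Every convex body has exactly one Cheeger-centered translate, and this translate belongs to $\Ko$.

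Our first result is the following inequality.

\begin{theorem}\label{thm:logbm}
Let $K,L\in\Kn$ be Cheeger-centered, and let $0<\theta<1$. Then
\begin{equation}\label{eq:logbm}
 \Ch(\comb KL)\leqslant\Ch(K)^{1-\theta}\Ch(L)^\theta.
\end{equation}
Equality holds if and only if $C_K$ and $C_L$ are dilates.
\end{theorem}

The same method applies to the energy of the prescribed mean curvature problem,
\[
 \mathcal E_r(K)=\max\{|E|-rP(E):E\subseteq K\},\qquad r>0.
\]
This energy is positive for $r<r_K$ and vanishes for $r\geqslant r_K$.

\begin{theorem}\label{thm:energy}
Let $K,L\in\Ke$, $r,s>0$, and $0<\theta<1$. Then
\[
 \mathcal E_{r^{1-\theta}s^\theta}(\comb KL)\geqslant\mathcal E_r(K)^{1-\theta}\mathcal E_s(L)^\theta.
\]
\end{theorem}

Theorem~\ref{thm:energy} connects two inequalities. As $r,s\to0$ it becomes the logarithmic inequality for volume. As $r\uparrow r_K$ and $s\uparrow r_L$ it yields \eqref{eq:logbm} for origin-symmetric bodies.

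Differentiating the Cheeger constant produces a measure. We prove that each $K\in\Ko$ has a finite Borel measure $\Ch(K,\cdot)$ on $\Sph$ such that
\begin{equation}\label{eq:intro-variation}
 \frac{d}{dt}\Ch(K^{1-t}L^t)\Bigr|_{t=0^+}=-\int_{\Sph}\log\frac{h_L}{h_K}\,d\Ch(K,u),\qquad L\in\Ko.
\end{equation}
We call it the \emph{cone Cheeger measure}. An explicit formula is given in \eqref{eq:cone-measure}. Our last result solves the even Minkowski problem for this measure.

\begin{theorem}\label{thm:minkowski}
Let $\nu$ be a nonzero finite even Borel measure on $\Sph$.
\begin{enumerate}
\item[(i)] The equation $\Ch(K,\cdot)=\nu$ has a solution $K\in\Ke$ if and only if $\nu$ is not concentrated on a great circle.
\item[(ii)] In that case all Cheeger-centered solutions have the same Cheeger set $C$. They are exactly the convex bodies $K$ such that
\[
 C\subseteq K\subseteq\{x\in\R^3:x\cdot u\leqslant h_C(u)\text{ for all }u\in\supp\nu\}.
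\]
\end{enumerate}
In particular, if $\supp\nu=\Sph$, then there is exactly one Cheeger-centered solution.
\end{theorem}

In contrast with the linear theory of \cite{LLS}, the Cheeger constant does not see all of $K$. A cube and its Cheeger set, for example, have the same cone Cheeger measure. The equality and uniqueness statements show that this is the only loss of information.

The proofs pass from $K$ to its core. In the Steiner expansion of $|A+rB|-rP(A+rB)$, the surface area of $A$ cancels. In dimension three, what remains is the volume of $A$ minus a positive linear functional of $h_A$ and a constant. Under logarithmic combination, the volume is controlled by \cite{LSX}, and the subtracted terms are controlled by H\"older's inequality. The cancellation is the one behind the planar formula of \cite{KLR}. In space it is an integrated form of Bonnet's classical observation that a surface of constant mean curvature has a parallel surface of constant Gauss curvature.

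Our results are limited to dimension three. We do not settle the inequality for the Cheeger constant in dimensions $n\geqslant4$ (see Remark~\ref{rem:higher}), nor for $\lambda_p$ with $1<p\ne2$.

Section~\ref{sec:prelim} states the known results that we use. Section~\ref{sec:inequalities} proves the inequalities of Theorems~\ref{thm:logbm} and~\ref{thm:energy}, and Section~\ref{sec:equality} determines the equality cases of \eqref{eq:logbm}. Formula \eqref{eq:intro-variation} and Theorem~\ref{thm:minkowski} are proved in Section~\ref{sec:minkowski}.

\vskip 20pt
\section{\bf Preliminaries}\label{sec:prelim}

\subsection{Convex bodies and Wulff shapes}

Our reference for this subsection is Schneider \cite{Schneider}. Let $\sigma$ be the spherical Lebesgue measure, so that $\sigma(\Sph)=4\pi$. The surface area measure $S_A$ of $A\in\Kn$ satisfies
\[
 S_A(\Sph)=P(A),\qquad \int_{\Sph}u\,dS_A(u)=0,\qquad \int_{\Sph}h_A\,dS_A=3|A|.
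\]
For a nonempty compact convex set $A$, put
\[
 M(A)=\int_{\Sph}h_A\,d\sigma.
\]
This quantity is nonnegative and invariant under translations. Let $S(A)$ be the surface area of $A$, which equals $P(A)$ when $A\in\Kn$. For $r>0$, Steiner's formulas read
\begin{equation}\label{eq:steiner}
\begin{aligned}
 |A+rB|&=|A|+rS(A)+r^2M(A)+\tfrac{4\pi}{3}r^3,\\
 P(A+rB)&=S(A)+2rM(A)+4\pi r^2.
\end{aligned}
\end{equation}

A positive function $f\in C(\Sph)$ determines the Wulff shape
\[
 [f]=\{x\in\R^3:x\cdot u\leqslant f(u)\text{ for all }u\in\Sph\}.
\]
We have $h_{[f]}\leqslant f$, and a compact convex set $A$ is contained in $[f]$ precisely when $h_A\leqslant f$. Aleksandrov's lemma \cite[Section~7.5]{Schneider} states that for $A\in\Ko$ and $f\in C(\Sph)$,
\begin{equation}\label{eq:aleksandrov}
 \bigl|[h_A+tf]\bigr|=|A|+t\int_{\Sph}f\,dS_A+o(t)\qquad\text{as }t\to0.
\end{equation}

\subsection{Logarithmic inequalities for volume}

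We need the three-dimensional case of \cite[Theorems~1.1 and~1.2]{LSX}, without the equality conditions. For origin-symmetric bodies the result is that of \cite{OpenAI}.

\begin{lemma}\label{lem:volume}
Suppose that $A,A'\in\Kn$ have their centroids at the origin, and let $0<\theta<1$. Then
\begin{align}
 |\comb A{(A')}|&\geqslant|A|^{1-\theta}|A'|^\theta,\label{eq:volume-bm}\\
 \int_{\Sph}h_A\log\frac{h_{A'}}{h_A}\,dS_A&\geqslant|A|\log\frac{|A'|}{|A|}.\label{eq:volume-m}
\end{align}
\end{lemma}

\subsection{Cheeger sets}

Sets that differ by a null set are identified, and convex minimizers are taken closed. The following facts are proved in \cite{AC}, building on \cite{ACC}. Part~(ii) is used only for Theorem~\ref{thm:energy}.

\begin{lemma}\label{lem:AC}
Let $K\in\Kn$.
\begin{enumerate}
\item[(i)] $K$ has exactly one Cheeger set $C_K$. It is a convex body with $C^{1,1}$ boundary.
\item[(ii)] For $0<r<r_K$, exactly one set attains $\mathcal E_r(K)$. It is a convex body with $C^{1,1}$ boundary.
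\end{enumerate}
\end{lemma}

The number $r_K$ is invariant under translations, increasing under inclusion, and homogeneous of degree one. If $K_j\to K$ in $\Ko$, then $(1-\varepsilon_j)K\subseteq K_j\subseteq(1+\varepsilon_j)K$ for some $\varepsilon_j\to0$. Hence $K\mapsto r_K$ is continuous on $\Ko$. We also note that $r_K=|C_K|/P(C_K)$ depends only on $C_K$.

\vskip 20pt
\section{\bf Logarithmic Brunn--Minkowski inequalities}\label{sec:inequalities}

\subsection{Reduction to the core}

We begin with a version of Blaschke's rolling theorem. The proof is included because the curvature bound holds only almost everywhere.

\begin{lemma}\label{lem:summand}
Let $r>0$, and let $C\in\Kn$ have $C^{1,1}$ boundary. Suppose that
\[
 |E|-rP(E)\leqslant|C|-rP(C)\qquad\text{for all }E\subseteq C.
\]
Then $C=A+rB$ for some nonempty compact convex set $A$.
\end{lemma}

\begin{proof}
Fix $0<s<r$.

\textbf{Step 1.} A local support property of $h_C-s|\cdot|$.

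Let $u\in\Sph$, and let $x_0\in\partial C$ have outer normal $u$. Use orthonormal coordinates with origin $x_0$ in which $u=-e_3$. Near $x_0$, the body $C$ is the epigraph of a convex $C^{1,1}$ function $w$ with $w(0)=0$ and $\nabla w(0)=0$.

Let $\phi\geqslant0$ be smooth and supported near $0$. For small $t>0$, replacing $w$ by $w+t\phi$ produces a subset of $C$. Differentiating the hypothesis at $t=0^+$ gives
\[
 -\int\phi-r\int\frac{\nabla w\cdot\nabla\phi}{\sqrt{1+|\nabla w|^2}}\leqslant0.
\]
Since $\phi$ is arbitrary and $D^2w$ is positive semidefinite,
\[
 \frac{\Delta w}{(1+|\nabla w|^2)^{3/2}}\leqslant\dv\frac{\nabla w}{\sqrt{1+|\nabla w|^2}}\leqslant\frac1r
\]
almost everywhere near $0$. Thus $D^2w\leqslant s^{-1}I$ almost everywhere on a small disc about $0$. On that disc,
\[
 w(y)\leqslant\frac{|y|^2}{2s}\leqslant s-\sqrt{s^2-|y|^2}.
\]

In the original coordinates, this says that $x_0-su+sv\in C$ for all unit vectors $v$ near $u$. Therefore the function $g=h_C-s|\cdot|$ satisfies
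\[
 g(v)\geqslant(x_0-su)\cdot v
\]
for all $v\in\R^3$ near $u$, with equality at $v=u$. By homogeneity, $g$ has a local affine minorant touching it at every nonzero point.

\textbf{Step 2.} Convexity of $g$.

Take a segment that avoids the origin, and let $\ell$ be the affine function that agrees with $g$ at its endpoints. Suppose that $g-\ell$ has a positive maximum on the segment. The last point $z$ at which this maximum is attained is interior. At $z$, a local affine minorant touching $g-\ell$ must be constant along the segment. So $g-\ell$ is constant near $z$, contrary to the choice of $z$. Hence $g\leqslant\ell$ on the segment. Segments through the origin are limits of segments avoiding it, so $g$ is convex.

Letting $s\uparrow r$, we find that $h_C-r|\cdot|$ is convex and positively homogeneous. It is therefore the support function of a nonempty compact convex set $A$, and $C=A+rB$.
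\end{proof}

For a nonempty compact convex set $A$ and $r>0$, define
\[
 \Omega_r(A)=|A|-r^2M(A)-\tfrac{8\pi}{3}r^3.
\]
By \eqref{eq:steiner},
\begin{equation}\label{eq:cancellation}
 |A+rB|-rP(A+rB)=\Omega_r(A).
\end{equation}
If $\Omega_r(A)\geqslant0$, then $|A|>0$, so $A$ is a convex body.

\begin{lemma}\label{lem:core}
Let $K\in\Kn$.
\begin{enumerate}
\item[(i)] The core $A_K$ is a convex body, $C_K=A_K+r_KB$, and $\Omega_{r_K}(A_K)=0$.
\item[(ii)] Suppose that $A\in\Kn$, $r>0$, and $A+rB\subseteq K$. If $\Omega_r(A)\geqslant0$, then $r\leqslant r_K$. If $\Omega_r(A)>0$, then $r<r_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $E\subseteq K$ satisfies $|E|-r_KP(E)\leqslant0$, with equality for $E=C_K$. By Lemmas~\ref{lem:AC} and~\ref{lem:summand}, $C_K=A+r_KB$ for some compact convex set $A$. Comparing support functions shows that $A=A_K$. Now \eqref{eq:cancellation} gives $\Omega_{r_K}(A_K)=0$, which proves (i). For (ii), use $E=A+rB$ as a competitor in the definition of $\Ch(K)$ and apply \eqref{eq:cancellation}.
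\end{proof}

If $K\in\Ke$, then $C_K=-C_K$ by uniqueness. Hence $A_K=-A_K$, and $K$ is Cheeger-centered, as stated in the introduction.

\subsection{The inequalities}

\begin{lemma}\label{lem:key}
For $i=0,1$, let $A_i\in\Kn$ have centroid at the origin, and let $r_i>0$ satisfy $m_i:=\Omega_{r_i}(A_i)\geqslant0$. For $0<\theta<1$, put
\[
 A=\comb{A_0}{A_1},\qquad r=r_0^{1-\theta}r_1^\theta.
\]
Then
\begin{align}
 A+rB&\subseteq\comb{(A_0+r_0B)}{(A_1+r_1B)},\label{eq:inclusion}\\
 \Omega_r(A)&\geqslant m_0^{1-\theta}m_1^\theta.\label{eq:omega}
\end{align}
Equality in \eqref{eq:omega} implies that $A_0/r_0=A_1/r_1$.
\end{lemma}

\begin{proof}
Write $h_i=h_{A_i}$ and $M_i=M(A_i)$. H\"older's inequality for two-term sums gives
\[
 h_A+r\leqslant h_0^{1-\theta}h_1^\theta+r_0^{1-\theta}r_1^\theta\leqslant(h_0+r_0)^{1-\theta}(h_1+r_1)^\theta.
\]
This is \eqref{eq:inclusion}.

H\"older's inequality on the sphere gives
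\begin{equation}\label{eq:holder-sphere}
 M(A)\leqslant\int_{\Sph}h_0^{1-\theta}h_1^\theta\,d\sigma\leqslant M_0^{1-\theta}M_1^\theta.
\end{equation}
By the definition of $m_i$, we have $|A_i|=r_i^2M_i+\frac{8\pi}{3}r_i^3+m_i$. We apply in turn \eqref{eq:volume-bm}, H\"older's inequality for three-term sums, and \eqref{eq:holder-sphere}:
\begin{align*}
 |A|&\geqslant\bigl(r_0^2M_0+\tfrac{8\pi}{3}r_0^3+m_0\bigr)^{1-\theta}\bigl(r_1^2M_1+\tfrac{8\pi}{3}r_1^3+m_1\bigr)^{\theta}\\
 &\geqslant r^2M_0^{1-\theta}M_1^\theta+\tfrac{8\pi}{3}r^3+m_0^{1-\theta}m_1^\theta\\
 &\geqslant r^2M(A)+\tfrac{8\pi}{3}r^3+m_0^{1-\theta}m_1^\theta.
\end{align*}
This is \eqref{eq:omega}.

Suppose that equality holds in \eqref{eq:omega}. Equality in \eqref{eq:holder-sphere}, together with continuity, gives $h_1=ah_0$ for some $a>0$. Equality in the three-term inequality makes the two triples proportional. Comparing their first two entries gives $M_0/r_0=M_1/r_1$. Hence $a=r_1/r_0$.
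\end{proof}

\begin{theorem}\label{thm:inequality}
Let $K,L\in\Kn$ be Cheeger-centered, and let $0<\theta<1$. Then \eqref{eq:logbm} holds. If equality holds, then $C_K$ and $C_L$ are dilates.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:key} to $(A_K,r_K)$ and $(A_L,r_L)$. By Lemma~\ref{lem:core}~(i), we have $m_0=m_1=0$. The lemma gives
\[
 A+rB\subseteq\comb{C_K}{C_L}\subseteq\comb KL,\qquad\Omega_r(A)\geqslant0,
\]
where $r=r_K^{1-\theta}r_L^\theta$. By Lemma~\ref{lem:core}~(ii), $\Ch(\comb KL)\leqslant1/r$, which is \eqref{eq:logbm}.

If equality holds, then Lemma~\ref{lem:core}~(ii) forces $\Omega_r(A)=0$. So equality holds in \eqref{eq:omega}, and $A_K/r_K=A_L/r_L$. Adding $B$ to both sides gives $C_K/r_K=C_L/r_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
The left side is nonnegative, so we may assume that $r<r_K$ and $s<r_L$. By Lemmas~\ref{lem:AC}~(ii) and~\ref{lem:summand}, the sets attaining $\mathcal E_r(K)$ and $\mathcal E_s(L)$ have the form $A_0+rB$ and $A_1+sB$. They are origin-symmetric by uniqueness, and hence so are $A_0$ and $A_1$. By \eqref{eq:cancellation},
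\[
 \Omega_r(A_0)=\mathcal E_r(K)>0,\qquad\Omega_s(A_1)=\mathcal E_s(L)>0.
\]
By \eqref{eq:inclusion}, the set $\comb{A_0}{A_1}+r^{1-\theta}s^\theta B$ is contained in $\comb KL$. Using it as a competitor, we obtain the theorem from \eqref{eq:cancellation} and \eqref{eq:omega}.
\end{proof}

\begin{remark}\label{rem:higher}
In $\R^n$, the left side of \eqref{eq:cancellation} equals
\[
 |A|-\sum_{k=2}^n(k-1)\binom nk r^k\,V(A[n-k],B[k]),
\]
where $V$ denotes mixed volume. For $n\geqslant4$, the terms with $2\leqslant k\leqslant n-2$ are not linear in $h_A$. The upper bound \eqref{eq:holder-sphere} does not apply to them, and our argument stops here.
\end{remark}

\vskip 20pt
\section{\bf Equality conditions}\label{sec:equality}

To finish the proof of Theorem~\ref{thm:logbm}, we must bound $\Ch(\comb KL)$ from below when $C_K$ and $C_L$ are dilates. The bound will come from a Minkowski-type inequality.

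\subsection{The Cheeger area measure}

For $K\in\Kn$, define
\[
 \mu_K=S_{A_K}-r_K^2\,\sigma.
\]
At this stage $\mu_K$ is only a signed measure. It depends only on $C_K$, it is unchanged when $K$ is translated, and $\int_{\Sph}u\,d\mu_K(u)=0$. The next lemma supplies our competitors.

\begin{lemma}\label{lem:competitor}
Let $K\in\Kn$, $f\in C(\Sph)$, and $\gamma\in\R$. Put $r_t=r_K(1+t\gamma)$. For all small $t>0$ there is a body $A_t\in\Kn$ with
\[
 h_{A_t}+r_t\leqslant h_{C_K}+tf,
\]
and these bodies satisfy
\[
 \Omega_{r_t}(A_t)\geqslant t\Bigl(\int_{\Sph}f\,d\mu_K-\gamma|C_K|\Bigr)+o(t)\qquad\text{as }t\to0^+.
\]
\end{lemma}

\begin{proof}
Write $A=A_K$, $C=C_K$, and $r=r_K$. The statement is unaffected by translating $K$ and $A_t$ together, so we may assume that $A\in\Ko$. Put $f_0=f-r\gamma$ and $A_t=[h_A+tf_0]$. The first assertion is then clear.

We use \eqref{eq:aleksandrov}, the bound $M(A_t)\leqslant M(A)+t\int f_0\,d\sigma$, and $\Omega_r(A)=0$ to get
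\[
 \Omega_{r_t}(A_t)\geqslant t\Bigl(\int_{\Sph}f_0\,d\mu_K-2\gamma r^2M(A)-8\pi\gamma r^3\Bigr)+o(t).
\]
Since $\mu_K(\Sph)=S(A)-4\pi r^2$, formula \eqref{eq:steiner} gives
\[
 r\mu_K(\Sph)+2r^2M(A)+8\pi r^3=rP(C)=|C|.
\]
Substituting $f_0=f-r\gamma$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:measure}
Let $K\in\Kn$. Then $\mu_K$ is a nonnegative measure, $h_K=h_{C_K}$ on $\supp\mu_K$, and
\[
 \int_{\Sph}h_K\,d\mu_K=|C_K|.
\]
\end{lemma}

\begin{proof}
Let $Z=\{u\in\Sph:h_{C_K}(u)=h_K(u)\}$, and let $f\in C(\Sph)$ be negative on $Z$. By compactness, $h_{C_K}+tf\leqslant h_K$ for all small $t>0$. Take $\gamma=0$ in Lemma~\ref{lem:competitor}. Then $A_t+r_KB\subseteq K$, so $\Omega_{r_K}(A_t)\leqslant0$ by Lemma~\ref{lem:core}~(ii). Hence $\int f\,d\mu_K\leqslant0$.

Subtracting small constants extends this inequality to every continuous $f$ with $f\leqslant0$ on $Z$. Taking $f\leqslant0$ everywhere shows that $\mu_K\geqslant0$. Taking $\pm f$ with $f=0$ on $Z$ shows that $\supp\mu_K\subseteq Z$.

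Finally, write $A=A_K$ and $r=r_K$. Since $|A|=r^2M(A)+\frac{8\pi}{3}r^3$,
\begin{align*}
 \int_{\Sph}h_K\,d\mu_K&=\int_{\Sph}(h_A+r)\,d\mu_K=3|A|-r^2M(A)+rS(A)-4\pi r^3\\
 &=rS(A)+2r^2M(A)+4\pi r^3=rP(C_K)=|C_K|.\qedhere
\end{align*}
\end{proof}

For $K\in\Ko$, we define the probability measure $\eta_K$ and the cone Cheeger measure by
\begin{equation}\label{eq:cone-measure}
 d\eta_K=\frac{h_K}{|C_K|}\,d\mu_K,\qquad\Ch(K,\cdot)=\Ch(K)\,\eta_K.
\end{equation}
By Lemma~\ref{lem:measure}, both measures depend only on $C_K$. Moreover, $\eta_{aK}=\eta_K$ for $a>0$, and $\eta_K$ is even when $K\in\Ke$.

\subsection{Minkowski inequalities}

Let $K$ be Cheeger-centered. Adjoin a point $*$ to $\Sph$, and set
\[
 \beta_K=\frac1{|A_K|}\Bigl(r_K^2\,h_{A_K}\,\sigma+\tfrac{8\pi}{3}r_K^3\,\delta_*\Bigr).
\]
By Lemma~\ref{lem:core}~(i), this is a probability measure on $\Sph\cup\{*\}$. It is unchanged by dilations of $K$. Dividing its density by the mass of its atom recovers $h_{A_K}/r_K$ up to an absolute constant. Thus $\beta_K=\beta_L$ holds exactly when $C_K$ and $C_L$ are dilates.

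Write $D(\beta\|\beta')=\int\log(d\beta/d\beta')\,d\beta$ for the relative entropy. It is nonnegative, and it vanishes only when $\beta=\beta'$.

\begin{theorem}\label{thm:logmink}
If $K,L\in\Kn$ are Cheeger-centered, then
\begin{equation}\label{eq:logmink}
 \int_{\Sph}\log\frac{h_L}{h_K}\,d\eta_K-\log\frac{r_L}{r_K}\geqslant\frac{|A_K|}{|C_K|}\,D(\beta_K\|\beta_L).
\end{equation}
The left side vanishes if and only if $C_K$ and $C_L$ are dilates.
\end{theorem}

\begin{proof}
Both sides are invariant under separate dilations of $K$ and $L$, so we may assume that $r_K=r_L=1$. Write $h=h_{A_K}$ and $h'=h_{A_L}$. On $\supp\mu_K$ we have $h_K=h+1$ and $h_L\geqslant h'+1$. Concavity of the logarithm gives
\[
 \log\frac{h'+1}{h+1}=\log\Bigl(\frac h{h+1}\cdot\frac{h'}h+\frac1{h+1}\Bigr)\geqslant\frac h{h+1}\log\frac{h'}h.
\]
Combining this with $\mu_K=S_{A_K}-\sigma$ and \eqref{eq:volume-m}, we obtain
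\begin{align*}
 |C_K|\int_{\Sph}\log\frac{h_L}{h_K}\,d\eta_K
 &\geqslant\int_{\Sph}h\log\frac{h'}h\,dS_{A_K}-\int_{\Sph}h\log\frac{h'}h\,d\sigma\\
 &\geqslant|A_K|\log\frac{|A_L|}{|A_K|}+\int_{\Sph}h\log\frac h{h'}\,d\sigma\\
 &=|A_K|\,D(\beta_K\|\beta_L).
\end{align*}
This proves \eqref{eq:logmink}.

If the left side of \eqref{eq:logmink} vanishes, then $\beta_K=\beta_L$, so the Cheeger sets are dilates. Conversely, suppose that they are dilates. Under our normalization $C_K=C_L$, and hence $\mu_K=\mu_L$. By Lemma~\ref{lem:measure}, $h_K=h_L$ on $\supp\mu_K$, and the left side vanishes.
\end{proof}

The next consequence requires no centering.

\begin{lemma}\label{lem:mink}
For all $K,L\in\Kn$,
\begin{equation}\label{eq:mink}
 \frac{r_L}{r_K}\leqslant\frac1{|C_K|}\int_{\Sph}h_L\,d\mu_K.
\end{equation}
Moreover, $C_L=C_K$ if and only if $C_K\subseteq L$ and $h_L=h_{C_K}$ on $\supp\mu_K$.
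\end{lemma}

\begin{proof}
Since $\int u\,d\mu_K(u)=0$, both sides of \eqref{eq:mink} are invariant under separate translations of $K$ and $L$. So we may assume that both bodies are Cheeger-centered. The right side is then $\int(h_L/h_K)\,d\eta_K$, and \eqref{eq:mink} follows from Jensen's inequality and Theorem~\ref{thm:logmink}.

If $C_L=C_K$, then $\mu_L=\mu_K$, and the stated conditions follow from Lemma~\ref{lem:measure}. Conversely, assume these conditions. Then \eqref{eq:mink} gives $r_L\leqslant r_K$, that is, $\Ch(L)\geqslant P(C_K)/|C_K|$. As $C_K\subseteq L$, the set $C_K$ is the Cheeger set of $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:logbm}}

\begin{proof}
By Theorem~\ref{thm:inequality}, it remains to prove that equality holds in \eqref{eq:logbm} when $C_K$ and $C_L$ are dilates. By homogeneity, we may assume that $C_K=C_L=C$. Put $N=\comb KL$. Since $h_C\leqslant h_K^{1-\theta}h_L^\theta$, we have $C\subseteq N$. On the support of $\mu_K=\mu_L$, Lemma~\ref{lem:measure} gives
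\[
 h_C\leqslant h_N\leqslant h_K^{1-\theta}h_L^\theta=h_C.
\]
By Lemma~\ref{lem:mink}, $C_N=C$. Hence $\Ch(N)=\Ch(K)=\Ch(L)$.
\end{proof}

\vskip 20pt
\section{\bf The logarithmic Minkowski problem}\label{sec:minkowski}

The deduction of uniqueness from a logarithmic Minkowski inequality, and the minimization used below for existence, follow the scheme of \cite{BLYZ12,BLYZ13}. An abstract version of that scheme is given in \cite[Section~5]{LLS}.

\subsection{The variation formula}

\begin{lemma}\label{lem:variation}
Let $K\in\Ko$ and $g\in C(\Sph)$, and put $K_t=[h_Ke^{tg}]$. Then
\[
 \frac d{dt}\log r_{K_t}\Bigr|_{t=0}=\int_{\Sph}g\,d\eta_K.
\]
\end{lemma}

\begin{proof}
Since $g$ may be replaced by $-g$, it suffices to compute the right derivative. By \eqref{eq:mink},
\[
 \frac{r_{K_t}}{r_K}\leqslant\int_{\Sph}e^{tg}\,d\eta_K=1+t\int_{\Sph}g\,d\eta_K+O(t^2).
\]

For the opposite bound, fix $\gamma<\int g\,d\eta_K$ and apply Lemma~\ref{lem:competitor} with $f=h_Kg$. We have
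\[
 h_{A_t}+r_t\leqslant h_K(1+tg)\leqslant h_Ke^{tg},
\]
so $A_t+r_tB\subseteq K_t$. Also,
\[
 \Omega_{r_t}(A_t)\geqslant t\,|C_K|\Bigl(\int_{\Sph}g\,d\eta_K-\gamma\Bigr)+o(t),
\]
which is positive for small $t>0$. By Lemma~\ref{lem:core}~(ii), $r_{K_t}\geqslant r_K(1+t\gamma)$ for such $t$. Letting $\gamma\uparrow\int g\,d\eta_K$ completes the proof.
\end{proof}

The choice $g=\log(h_L/h_K)$ gives \eqref{eq:intro-variation}.

\subsection{Uniqueness}

\begin{theorem}\label{thm:uniqueness}
Let $K,L\in\Kn$ be Cheeger-centered. Then $\Ch(K,\cdot)=\Ch(L,\cdot)$ if and only if $C_K=C_L$.
\end{theorem}

\begin{proof}
We have already seen that the cone Cheeger measure depends only on the Cheeger set. Conversely, suppose that the two measures agree. Their total masses give $r_K=r_L$, and hence $\eta_K=\eta_L$. Applying Theorem~\ref{thm:logmink} in both orders, we find
\[
 0\leqslant\int_{\Sph}\log\frac{h_L}{h_K}\,d\eta_K=-\int_{\Sph}\log\frac{h_K}{h_L}\,d\eta_L\leqslant0.
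\]
Thus $C_K$ and $C_L$ are dilates. Since $r_K=r_L$, they coincide.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minkowski}}

\begin{proof}
We proceed in three steps.

\textbf{Step 1.} Necessity in (i).

Suppose that $K\in\Ke$ and that $\Ch(K,\cdot)$ is concentrated on $\Sph\cap e^\perp$ for a unit vector $e$. Then $\mu_K$ is concentrated there as well. The body $L=K+[-e,e]$ contains $C_K$, and $h_L=h_K$ on $e^\perp$. By Lemmas~\ref{lem:measure} and~\ref{lem:mink}, $C_K$ is the Cheeger set of $L$. But $C_K+e$ also lies in $L$ and has the same volume and perimeter. This contradicts the uniqueness in Lemma~\ref{lem:AC}.

\textbf{Step 2.} Sufficiency in (i).

Assume that $\nu$ is not concentrated on a great circle, and put $\bar\nu=\nu/\nu(\Sph)$. The continuous function $e\mapsto\int|u\cdot e|\,d\bar\nu(u)$ has a positive minimum $2\delta$ on $\Sph$. Since $|u\cdot e|\leqslant1$, it follows that
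\[
 \bar\nu(\{u\in\Sph:|u\cdot e|>\delta\})\geqslant\delta\qquad\text{for all }e\in\Sph.
\]

Consider the dilation-invariant functional
\[
 \Phi(K)=\int_{\Sph}\log h_K\,d\bar\nu-\log r_K,\qquad K\in\Ke.
\]
Normalize $K$ by $\min_{\Sph}h_K=1$, and put $R=\max_{\Sph}h_K$. By Lemma~\ref{lem:core}~(i), $K$ contains a ball of radius $r_K$. As $K$ is origin-symmetric, this gives $r_K\leqslant1$. Moreover, $K$ contains a segment $[-Re,Re]$ with $e\in\Sph$, so $h_K(u)\geqslant\max\{1,R|u\cdot e|\}$. Consequently,
\[
 \Phi(K)\geqslant\delta\max\{0,\log(\delta R)\}.
\]
A normalized minimizing sequence therefore lies between $B$ and a fixed multiple of $B$. By Blaschke's selection theorem and the continuity of $\Phi$, there is a minimizer $K\in\Ke$.

Let $g\in C(\Sph)$ be even, and put $K_t=[h_Ke^{tg}]$. Then $K_t\in\Ke$, and
\[
 \int_{\Sph}(\log h_K+tg)\,d\bar\nu-\log r_{K_t}\geqslant\Phi(K_t)\geqslant\Phi(K),
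\]
with equality at $t=0$. Differentiating at $t=0$ by means of Lemma~\ref{lem:variation} gives $\int g\,d\bar\nu=\int g\,d\eta_K$. Both measures are even, so $\eta_K=\bar\nu$. Finally, dilate $K$ so that $\Ch(K)=\nu(\Sph)$. Then $\Ch(K,\cdot)=\nu$.

\textbf{Step 3.} Proof of (ii).

Let $K\in\Ke$ be a solution, and put $C=C_K$. Since $h_K>0$, we have $\supp\nu=\supp\mu_K$. By Theorem~\ref{thm:uniqueness}, a Cheeger-centered body $L$ is a solution exactly when $C_L=C$. Any convex body with Cheeger set $C$ is Cheeger-centered, because it has the same core as $K$. By Lemma~\ref{lem:mink}, the condition $C_L=C$ is equivalent to
\[
 C\subseteq L\subseteq\{x\in\R^3:x\cdot u\leqslant h_C(u)\text{ for all }u\in\supp\nu\}.
\]
If $\supp\nu=\Sph$, the set on the right is $C$ itself, and the solution is unique.
\end{proof}

\vskip 20pt
\end{document}
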